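# A Dichotomy for Complex Fermionic Holant Problems on Every Finite Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Holant problems in which some edge states anticommute. This model contains ordinary Holant on every finite domain, and it expresses Pfaffians on arbitrary graphs. We prove that every finite set of even algebraic complex-valued signatures defines a problem that is either #P-hard or in $\mathsf{FP}^{\Sigma_2^p\cap\Pi_2^p}$. On the covers of any fixed instance, the problem is either #P-hard or polynomial-time computable. No auxiliary signatures, symmetry, or closure under conjugation are assumed. Both results follow from a normal form. Unless the problem is hard, every instance degenerates to a sum, over classical labels, of products of a Pfaffian, a quadratic Gauss sum, and matrix traces.

## 1 Introduction

A dichotomy theorem for partition functions determines which local weights make exact evaluation #P-hard and explains the remaining cases. For counting constraint satisfaction problems this was achieved on all finite domains by Bulatov [Bul13], Dyer and Richerby [DR13], and Cai and Chen [CC17].

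Holant problems are more general, because variables cannot be copied freely. On the Boolean domain, Shao and Cai classified real signatures [SC20], and Guan, Shao, and Tang classified conjugate-closed sets [GST26]. Liu and Meng treated complex signatures with a supplied disequality [LM26], and Liu, Meng, and Wang removed that assumption [LMW26]. Zhou has now proved the dichotomy for complex signatures on every finite domain [Zho26].

One basic algorithm is absent from these classifications: the Pfaffian. In ordinary Holant it appears when the input is planar [Val08]. The reason is a sign, since two crossing edges of a matching must contribute $-1$. Fermionic tensor networks build this sign into the model, and matchgate signatures then become tractable on all graphs [Bra09]. Such signs also occur in the mixed partition functions of Regts and Sevenster [RS21], which Whistler characterized by their edge-connection rank [Whi26]. Stabilizer and free-fermion tensors are the familiar efficiently contractible families; see [BL26] for a common treatment. We ask whether anything else escapes #P-hardness.

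**The problem and main results.** Let $D=D_0\sqcup D_1$ be a finite domain of *even* and *odd* states. A signature $f:D^k\to\overline{\mathbb Q}$ is *even* if it vanishes whenever an odd number of its inputs are odd.

An instance $\Omega$ is a directed multigraph in which each vertex $v$ has an even signature $f_v$ and an ordering of its half-edges. Given $\sigma:E\to D$, list the half-edges in odd states in two ways: vertex by vertex, and edge by edge with tail before head. Let $\operatorname{sgn}(\sigma)$ be the sign of the permutation between the lists. The value is
$$Z(\Omega)=\sum_{\sigma:E\to D}\operatorname{sgn}(\sigma)\prod_v f_v(\sigma|_v).\tag{1}$$
It does not depend on the order of the vertices or edges. Write $\mathrm{FHolant}(\mathcal F)$ for the problem of computing (1) with signatures from $\mathcal F$. The case $D_1=\varnothing$ is ordinary Holant.

A *cover* of $\Omega$ takes $N$ copies of every vertex and replaces each edge by a perfect matching between the copies of its two half-edges. Each new edge may have either direction. For fixed $\Omega$, write $\mathrm{Cov}(\Omega)$ for the problem of evaluating its covers.

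Definition 2.2 introduces *tame* instances. Informally, after a limit of basis changes on the edges, each edge carries a classical label. Once the labels are fixed, each signature is a product of a matchgate signature, a stabilizer signature, and binary signatures. The labels satisfy an orthogonality condition.

**Theorem 1.1 (Fermionic Holant dichotomy).** *Let $\mathcal F$ be a finite set of even algebraic complex-valued signatures on a finite graded domain. If every connected instance over $\mathcal F$ is tame, then $\mathrm{FHolant}(\mathcal F)\in\mathsf{FP}^{\Sigma_2^p\cap\Pi_2^p}$. Otherwise it is #P-hard.*

**Theorem 1.2 (Dichotomy on covers).** *Let $\Omega$ be a connected instance with even algebraic complex-valued signatures. Then $\mathrm{Cov}(\Omega)$ is polynomial-time computable if $\Omega$ is tame, and is #P-hard otherwise.*

Hardness refers to polynomial-time Turing reductions. By Toda's theorem, Theorem 1.1 determines exactly which problems are #P-hard, unless the polynomial hierarchy collapses. Hardness then always occurs on the covers of a single instance.

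Theorem 1.1 stops short of a polynomial-time algorithm for arbitrary inputs. For $D_1=\varnothing$ such an algorithm is given in [Zho26], and we do not recover it. Our contribution concerns odd states. A similar oracle bound for weighted Eulerian orientations [MWX25] was later improved to polynomial time [GSS26].

### 1.1 Proof strategy

Section 3 passes from complex signatures to a setting closed under adjoints. We minimize the norm of an instance over basis changes and show that the Zariski closure of its gadgets contains their adjoints. A hardness witness at a generic point of this closure specializes to an actual reduction.

Section 4 studies the Lie algebra of invertible gadgets on two wires. Interactions between even operators give hardness. The odd operators that do interact must therefore satisfy the Clifford relations. This is how matchgates arise.

Section 5 splits each edge into matrix factors. A factor that is not of Clifford type is either paired with one other factor or shared among several. In the second case it acquires a Pauli basis. Section 6 evaluates the resulting normal form.

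Several ideas come from earlier work. Covers of a balanced instance, infinitesimal actions on two wires, and the decomposition into labels, paired factors, and Pauli factors appear for ordinary Holant in [Zho26]. There every nonlocal infinitesimal action is hard, which is false for fermions. Organizing the proof by the group of all realizable transfers follows [LM26]. The summation over labels follows Cai and Chen [CC17].

## 2 Preliminaries

### 2.1 Graded diagrams

A *space* is a finite-dimensional complex Hilbert space with orthogonal even and odd parts. Write $|x|$ for parity. Maps between spaces preserve parity, while $\operatorname{End}X$ denotes the algebra of all operators.

Tensor factors are exchanged by the *swap* $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. The *cup* of $X$ is $\sum_i e_i\otimes\bar e_i\in X\otimes\bar X$, for a homogeneous orthonormal basis. A *diagram* over a set of maps is built from those maps, identities, swaps, cups, and adjoints of cups, by composition and tensor product. Partial traces are diagrams. So is the parity operator $\Theta x=(-1)^{|x|}x$, which is a partial trace of the swap. Cups turn any map into a vector.

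A *network* assigns a space $X_e$ to each edge, with legs $X_e$ and $\bar X_e$ at its two ends, and a vector $f_v$ on the legs at each vertex. Contracting all edges gives its value, which in coordinates is (1). Reversing an edge inserts $\Theta$.

The *gauge group* acts by an invertible map on each $X_e$ and its inverse transpose on $\bar X_e$. It preserves the values of all covers. A *balanced form* $y=(y_v)$ of an instance is a point of minimum norm in the closure of its gauge orbit. It is unique up to unitary gauge [KN79], and we choose it algebraic.

Minimality implies that the reduced operators of $|y_v\rangle\langle y_v|$ at the two ends of an edge are transposes of each other. We replace $X_e$ by their common support. For a connected instance, either $y=0$, or every $y_v$ is nonzero and has invertible reduced operators on all its legs.

### 2.2 Graded algebras

Algebras are finite-dimensional graded $C^*$-algebras. Subalgebras are graded, unital, and $*$-closed. Tensor products and commutants are graded.

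We use the following standard facts [Wal64]. Every algebra is a direct sum of graded-simple ones, which we call *simple*. These are $\operatorname{End}X$ and $M_n\otimes\mathrm{Cl}_1$. Here $\mathrm{Cl}_m$ is generated by $m$ odd anticommuting Hermitian unitaries. Tensor products, opposites, and corners $p\mathcal Ap$ of simple algebras are simple, where $p$ is a nonzero even projection.

A simple algebra has a normalized trace $\tau$ and inner product $\tau(a^*b)$. Left and graded right multiplication give $\operatorname{End}\mathcal A=\mathcal A\otimes\mathcal A^{\rm op}$. Transposition identifies $\operatorname{End}\bar X$ with $(\operatorname{End}X)^{\rm op}$.

Write $\mathbb E_{\mathcal B}$ for the orthogonal projection onto a subalgebra, and call $\mathbb E_{\mathcal B}(\rho)$ the *marginal* of $\rho$. If $\mathcal B\subseteq\mathcal A$ are simple, then $\mathcal A=\mathcal B\otimes\mathcal B'$, and
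$$\mathbb E_{\mathcal B'}(u)=\frac1{\dim\mathcal B}\sum_i(-1)^{|e_i||u|}e_i^*ue_i\tag{2}$$
for a homogeneous orthonormal basis $(e_i)$ of $\mathcal B$.

A nonzero positive even $\rho\in\mathcal A$ is *pure* if $\rho\mathcal A\rho=\mathbb C\rho$. Then $\mathcal A=\operatorname{End}W$ and $\rho=|\psi\rangle\langle\psi|$.

A pure element of a Clifford algebra is *Gaussian* if $\psi$ is annihilated by a half-dimensional subspace of the span of the generators. These vectors are the pure spinors, or matchgate signatures.

A *Pauli basis* of a simple algebra is an orthonormal basis of homogeneous unitaries $u_s$, indexed by an abelian group, with $u_0=1$ and $u_su_t\in\mathbb Cu_{s+t}$. A pure element is a *stabilizer* element if it is a multiple of the projection onto a joint eigenspace of some of the $u_s$.

### 2.3 The tractability criterion

A *marking* of $X$ consists of a unitary identification $X=Y\otimes S_1\otimes\dots\otimes S_r$ and a factorization $\operatorname{End}Y=\mathcal G\otimes\mathcal Q$. Here $\mathcal G$ is a Clifford algebra with a specified span of generators, and $\mathcal Q$ has a specified Pauli basis, taken up to phases. We call the $S_i$ *strands*. The space $\bar X$ receives the transposed marking. In each dimension there are finitely many marked spaces up to unitary equivalence.

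**Definition 2.1.** A homogeneous vector $f$ on marked legs is *normal* if $f=0$, or if $|f\rangle\langle f|$ is a tensor product of

- a Gaussian element on the algebras $\mathcal G$,
- a stabilizer element on the algebras $\mathcal Q$, and
- pure elements on the pairs of a perfect matching of the strands.

The Gaussian and stabilizer parts can share a single Boolean edge, since $\operatorname{End}\mathbb C^{1|1}=\mathrm{Cl}_1\otimes\mathrm{Cl}_1$.

A *decomposition* of a space is a list of nonzero even orthogonal projections $P_a$ with sum $1$. Its indices are *labels*. Given a decomposition on each edge, a *block* $y_{v,x}$ is the restriction of $y_v$ to one label on each leg.

**Definition 2.2.** A connected instance is *tame* if its balanced form $y$ is zero, or if there are decompositions $X_e=\bigoplus_aX_{e,a}$ and markings of all $X_{e,a}$ with the following properties.

- **(N1)** Every block of every $y_v$ is normal.
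- **(N2)** Take any vector-valued diagram over the $y_v$, their adjoints, and the label projections. Index the projections by variables, which may repeat, and sum over some of the variables. The resulting vectors, indexed by the remaining variables, are pairwise proportional or orthogonal.

### 2.4 Imported results

**(I1) Nonnegative matrices** [BG05, GCD20]. Let $M$ be a symmetric nonnegative algebraic matrix with $0<M_{ab}^2<M_{aa}M_{bb}$ for some $a,b$. Then its graph homomorphism partition function is #P-hard on simple graphs. Positive integer vertex weights may be included, by repeating indices.

**(I2) Mal'tsev relations** [BD06, DR13]. Consider relations on finitely many finite sets, closed under primitive positive definitions. Suppose that, for every bipartition of the coordinates of every relation, any two rows are equal or disjoint. Then the sets carry operations $m$ with $m(a,b,b)=m(b,b,a)=a$ that preserve all the relations.

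Every $m$-invariant relation of arity $n$ has a *frame*, a particular generating set with $O(n)$ tuples. Given $m$ and a frame, one can test membership in polynomial time. One can also compute frames for prefix projections and for intersections with invariant constraints of bounded arity.

**(I3) Diagram spans** ([KN79]; [Zho26, Theorem 2.1]). Let a tuple of ordinary tensors on directed wires have minimum norm in its orbit under the general linear groups of the wires. Then the diagrams with a given boundary span the fixed space of its stabilizer. The stabilizer is closed under adjoints, and hence so is the collection of these spans.

**(I4) Interpolation by words** [Zho26, Lemma 2.4 and Theorem 2.6]. For a number field $K$, the Zariski closure in $\mathrm{GL}_n$ of a submonoid of $\mathrm{GL}_n(K)$ is a group. It is also the closure of a finitely generated submonoid.

Suppose an algebraic matrix $g$ lies in the closure of the nonempty words in a fixed finite list of algebraic matrices. Then, in time polynomial in $N$, one can write $g^{\otimes N}$ as a linear combination of powers $w^{\otimes N}$ of words. Thus $g$ can be simulated by the list.

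## 3 Definable Maps and Shared Reductions

### 3.1 Definable maps

Fix spaces $X_e$ and a finite set $f$ of maps between tensor products of the $X_e$ and $\bar X_e$. Their entries may be arbitrary complex numbers. The *definable* maps form the smallest class that contains $f$ and all scalars, is closed under diagrams and adjoints, and obeys two more rules.

- **(P)** If $T\ge0$ is definable, so is each operator in the Zariski closure of $\{T^n\}$ in $\mathrm{GL}(\operatorname{im}T)$, extended by zero.
- **(L)** If $(P_a)$ is a decomposition of some $X_e$ and $\sum_aP_a\otimes P_a$ is definable, so is each $P_a$.

Rule (P) lets us apply any multiplicative homomorphism to the nonzero eigenvalues of $T$. In particular, it gives the support projection and all real powers.

An *object*, or *definable subspace*, is the image of a definable map. A definable bijection between objects has a definable inverse. The $X$-components of a definable vector in $X\otimes Y$ span a definable subspace.

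A decomposition of an object is *copyable* if $\sum_aP_a\otimes P_a$ is definable. Given finitely many copyable decompositions, put $P_x=\bigotimes_iP_{x_i}$. A *family* $(T_x)$ of maps between fixed objects is *definable* if $\sum_xP_x\otimes T_x$ is definable.

Diagrams, adjoints, supports, and real powers of families can be taken member by member. We can also sum over a label. A partial trace does this with weights $\operatorname{rank}P_a$, and the inverse of $\sum_a(\operatorname{rank}P_a)P_a$ removes the weights.

An *obstruction* is an operator $\sum_{a,b}M_{ab}P_a\otimes P_b$, where the $P_a$ are mutually orthogonal nonzero even projections and $M$ is symmetric and nonnegative, with $0<M_{ab}^2<M_{aa}M_{bb}$ for some $a,b$. We call $f$ *unobstructed* if no obstruction is definable.

**Lemma 3.1 (Orthogonality).** *If $f$ is unobstructed, any two members of a definable family of vectors are proportional or orthogonal.*

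*Proof.* Otherwise $M_{xx'}=|\langle T_x,T_{x'}\rangle|^2$ gives an obstruction. ∎

The same conclusion holds when only the family $|T_x\rangle\langle T_x|$ is definable, by applying the lemma to that family.

### 3.2 From complex signatures to adjoints

**Proposition 3.2.** *Let $y\neq0$ be the balanced form of a connected instance $\Omega$. If $\mathrm{Cov}(\Omega)$ is not #P-hard, then $y$ is a limit of unobstructed networks on the same graph and spaces.*

*Proof.* Let $\Gamma$ consist of the $y_v$ and finitely many algebraic orthogonal projections on the $X_e$. Call $\Gamma$ *admissible* if evaluating its closed diagrams reduces to $\mathrm{Cov}(\Omega)$. The set $\{y_v\}$ is admissible, since its closed diagrams are covers together with bare loops.

Let $\mathsf C_\Gamma$ be the Zariski closure, at each boundary, of the rational multiples of diagrams over $\Gamma$.

*Step 1: $\mathsf C_\Gamma$ is closed under adjoints.* Let $y^{(k)}_v$ be $y_v^{\otimes k}$, regrouped by swaps onto the wires $X_e^{\otimes k}$. A diagram $g$ over $y$ gives the diagram $g^{\otimes k}$ over $y^{(k)}$, and all diagrams over $y^{(k)}$ arise this way.

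The reduced operators of $y^{(k)}$ are tensor powers of those of $y$, so they agree across every edge. The parity operators are Hermitian. Hence $y^{(k)}$, together with the parity operators, has minimum norm under $\prod_e\mathrm{GL}(X_e^{\otimes k})$ [KN79].

The ordinary and graded swaps differ by the factor
$$\tfrac12(1\otimes1+\Theta\otimes1+1\otimes\Theta-\Theta\otimes\Theta).$$
So the graded diagrams have the same span as the ordinary diagrams over this tuple. By (I3), $(y_v^\dagger)^{\otimes k}$ is a linear combination of $k$-th powers of diagrams. Every homogeneous polynomial vanishing on the diagrams therefore vanishes at $y_v^\dagger$.

Thus $\mathsf C_\Gamma$ is closed under adjoints. It is also closed under diagrams and rule (P).

*Step 2: approximable tuples.* Let $\mathsf S_\Gamma\subseteq\mathsf C_\Gamma$ be the closure of $\Gamma$ under diagrams, algebraic scalars, and the interpolation in (I4). For admissible $\Gamma$, evaluation over any finite subset of $\mathsf S_\Gamma$ reduces to $\mathrm{Cov}(\Omega)$.

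The *locus* of a finite tuple $z$ of complex maps is the smallest $\overline{\mathbb Q}$-variety containing it. It is irreducible. Call $z$ *approximable* if, for some admissible $\Gamma$, the tuples from $\mathsf S_\Gamma$ in its locus are Zariski dense there. The locus of a longer tuple $(z,w)$ projects dominantly onto that of $z$, so the algebraic points above this dense set are dense.

It follows that approximability survives adjoining scalars and diagrams. It also survives rule (P). Suppose $g$ arises from $T$ by that rule, and let $\Pi$ be the support projection of $T$. Take a general algebraic point $(T',\Pi',g')$ above a tuple from $\mathsf S_\Gamma$.

Then $\Pi'$ is idempotent, $T'$ and $g'$ are invertible in its corner, and $g'\in\mathsf C_\Gamma$. The map $\Pi'$ lies in the closure of the powers of $T'$, so $\Pi'\in\mathsf S_\Gamma$. Invertibility is an open condition, so $g'$ lies in the closure of the invertible maps $\Pi'h\Pi'$, where $h$ is a rational multiple of a diagram. These maps are defined over one number field. By (I4), $g'\in\mathsf S_\Gamma$.

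*Step 3: no obstruction is approximable.* Suppose one is. Its positive eigenvalues generate a free abelian group. By rule (P), we can move a basis of that group to nearby positive rationals, so we may assume that $M$ is rational.

A general point of the locus has the form $\sum M_{ab}P'_a\otimes P'_b$, with mutually annihilating nonzero even idempotents $P'_a$. Choose such a point in $\mathsf S_\Gamma$. Given a graph without isolated vertices, take one wire per vertex, apply this operator for each edge, and take the trace. The result is the partition function of $M$ with vertex weights $\operatorname{rank}P'_a$. This is #P-hard by (I1), a contradiction.

*Step 4: rule (L).* Let $Q=\sum_aP_a\otimes P_a$ on $X_e\otimes X_e$ occur in an approximable tuple. We show that its locus $W$ is a point.

The variety $W$ is stable under adjoints and smooth at $Q$, so its self-adjoint points near $Q$ are Zariski dense. If $\dim W>0$, choose such a point $Q'$ for which $(Q,Q')$ has locus $W\times W$. This pair is approximable, and $Q'\ne Q$.

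Being generic, $Q'$ equals $\sum_aP'_a\otimes P'_a$ for a system of mutually annihilating idempotents with sum $1$. Their span is $*$-closed, so they are orthogonal projections. By compactness, they are close to the $P_a$ after relabeling. The matrix
$$M_{ac}=\sum_b\operatorname{tr}(P_aP'_b)\operatorname{tr}(P_cP'_b)\operatorname{rank}P'_b$$
is realized by a diagram over $Q,Q'$ and is close to a positive diagonal matrix. By Step 3 it is diagonal. Hence $\operatorname{tr}(P_aP'_b)=0$ for $a\neq b$, so $Q'=Q$, a contradiction.

Therefore $Q\in\mathsf S_\Gamma$, and the $P_a$ are algebraic. We claim that $\Gamma\cup\{P_1,\dots,P_q\}$ is admissible. Given a closed diagram, add $q$ open wires, and replace each occurrence of $P_a$ by a copy of $Q$ attached to wire $a$. The desired value is a fixed linear functional of the resulting operator, which lies in the span of the diagrams over $\Gamma$.

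By Step 1, this span is closed under adjoints. The functional is therefore a fixed combination of contractions with diagrams, which proves the claim. Thus approximability survives rule (L).

*Step 5: choosing the networks.* Take $\Gamma=\{y_v\}$. Let $V_v$ be an irreducible component of $\mathsf C_\Gamma$ containing $y_v$, and put $V=\prod_vV_v$. By Step 1, $V_v^\dagger$ is also a component. So tuples from $\mathsf S_\Gamma$ are dense in $V\times V^\dagger$.

A polynomial that is nonzero on $V\times V^\dagger$ cannot vanish at $(f,f^\dagger)$ for all $f$ in a nonempty Euclidean open subset of $V$. There are only countably many polynomials over $\overline{\mathbb Q}$. By Baire's theorem, there are points $f\in V$ arbitrarily close to $y$ for which $(f,f^\dagger)$ has locus $V\times V^\dagger$.

This tuple is approximable. By Steps 2 and 4, so is every finite tuple definable from $f$; at each step we adjoin a map together with its adjoint. Step 3 shows that $f$ is unobstructed. ∎

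## 4 Two-Wire Interactions

Throughout this section $f$ is unobstructed.

### 4.1 Definable algebras and their transfer groups

A *definable algebra* is an object that is a simple algebra with definable unit and multiplication, and whose inner product is a positive multiple of $\tau(a^*b)$. Examples are $\operatorname{End}X=X\otimes\bar X$ for an object $X$, and tensor products, opposites, and definable corners of definable algebras. The trace is definable. If $u$ is definable, so is $u^*$, because it represents the functional $\tau(u\,\cdot)$.

**Lemma 4.1.** *In a definable algebra, a definable subspace containing $1$ generates a definable subalgebra $\mathcal B$. If $P_c$ are the minimal even central projections of $\mathcal B$, then $\sum_cP_c\otimes P_c$ is definable. If $\mathcal B$ is simple, its commutant is definable. The same holds member by member for families.*

*Proof.* If $S$ is the subspace, then $\mathcal B=(SS^*)^k$ for large $k$, which is the image of a definable map.

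The vector $\sum_ie_i^*\otimes e_i$ represents the trace pairing on $\mathcal B$. So the sum in (2) is a definable map of $u$. For simple $\mathcal B$, its image is $\mathcal B'$. In general it maps $\mathcal B$ onto the span of the $P_c$. The trace pairing on that span gives $\sum_cP_c\otimes P_c/\tau(P_c)$, and we take its support. ∎

Let $G(\mathcal A)$ be the group generated by all irreducible constructible sets of invertible definable elements that contain $1$. It is a connected algebraic group and a finite product of such sets and their inverses [Hum75, §7.5]. Its elements are therefore definable. Its Lie algebra $\mathfrak g(\mathcal A)$ is $*$-closed and consists of even elements.

We use two consequences of the definition.

- A positive invertible definable element belongs to $G(\mathcal A)$, because the closure of its powers is a torus.
- A definable linear map $\mathcal A\to\mathcal B$ preserving $1$ sends a neighborhood of $1$ in $G(\mathcal A)$ into $G(\mathcal B)$. It therefore sends $\mathfrak g(\mathcal A)$ into $\mathfrak g(\mathcal B)$.

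The second statement applies to inclusions, marginals, $\Theta$ on one factor, and replacement of one factor by its opposite. Hence $\mathfrak g(\mathcal A_1\otimes\dots\otimes\mathcal A_k)$ splits according to whether each tensor factor is scalar, even and traceless, or odd.

### 4.2 Even interactions

**Proposition 4.2.** *The Lie algebra $\mathfrak g(\mathcal A\otimes\mathcal B)$ has no nonzero element that is even and traceless in both factors.*

*Proof.* Suppose $H=\sum_iA_i\otimes B_i$ is such an element. We may take the $A_i$ nonzero, Hermitian, and orthogonal, and the $B_i$ Hermitian and orthonormal.

First suppose that the components in one of the two factors commute. After exchanging the factors if necessary, $H=\sum_aH_a\otimes P_a$ for even projections with sum $1$. The $H_a$ are traceless. They are not all equal, because $H$ is nonzero and traceless in the second factor.

Take two copies of $e^H$ that share their first factor, and trace out that factor. The result is
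$$\sum_{a,b}\tau(e^{H_a}e^{H_b})\,P_a\otimes P_b .$$
All coefficients are positive, and the $e^{H_a}$ are not all proportional. By Cauchy–Schwarz, left multiplication by this element is an obstruction.

Now suppose that the $A_i$ do not commute. We reduce to the previous case. On one copy of $\mathcal A$ and three copies of $\mathcal B$, form
$$K_0=[[H_{01},H_{02}],H_{03}]=\sum_{l,j,k}[[A_l,A_j],A_k]\otimes B_l\otimes B_j\otimes B_k.$$
Put $b_i=B_i\otimes1+1\otimes B_i$ on the last two factors, and define
$$L(u)=\sum_i\tau(A_i^2)\,[b_i,[b_i,u]].$$
This map preserves the Lie algebra. Indeed, adjoin another copy of $\mathcal A$, commute twice with $\sum_iA_i\otimes b_i$, and trace out the new copy.

The map $L$ is positive semidefinite, and its kernel is the commutant of the $b_i$. The projection onto this kernel is a polynomial in $L$. So the projection $K$ of $K_0$ is a Hermitian element of the Lie algebra.

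Let $\mathfrak m$ be the Lie algebra generated by the $B_i$. It is $*$-closed, hence reductive, and it is traceless. The components of $K$ on the last two factors lie in $(\mathfrak m\otimes\mathfrak m)^{\mathfrak m}$. This space is spanned by tensors of central elements and the Casimir tensors of the simple ideals, so its elements commute.

It remains to show that $K\neq0$. Pair the last two factors with the invariant tensor that represents the trace form on $\mathfrak m$. Both $K$ and $K_0$ give $\sum_{l,j}[[A_l,A_j],A_j]\otimes B_l$. The inner product of this with $H$ is $\sum_{l,j}\|[A_l,A_j]\|^2>0$.

The first case now applies to $K$ on $(\mathcal A\otimes\mathcal B)\otimes(\mathcal B\otimes\mathcal B)$. ∎

### 4.3 Gaussian algebras

Let $\gamma(\mathcal A)$ be the span of the odd $\mathcal A$-components of elements of $\mathfrak g(\mathcal A\otimes\mathcal Y)$, over all definable algebras $\mathcal Y$. Let $\mathrm{Cl}(\mathcal A)$ be the subalgebra it generates. We call $\mathcal A$ *Gaussian* if $\mathrm{Cl}(\mathcal A)=\mathcal A$. These notions are invariant under definable isomorphisms and under passing to the opposite.

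**Lemma 4.3.**

1. *Every element of $\mathfrak g(\mathcal A_1\otimes\dots\otimes\mathcal A_k)$ is a sum of one-factor terms and two-factor terms that are odd in both factors.*
2. *If $\gamma(\mathcal A)=0$, every element of $G(\mathcal A\otimes\mathcal Y)$ is a tensor product of two even elements.*
3. *$\mathrm{Cl}(\mathcal A)$ is a definable Clifford algebra whose generators span $\gamma(\mathcal A)$. Its commutant $\mathcal A^\circ$ satisfies $\gamma(\mathcal A^\circ)=0$.*

*Proof.* Any other component in (1) is even and traceless on both sides of some bipartition, which Proposition 4.2 excludes. Part (2) follows by exponentiation.

For (3), take $H=\sum A_i\otimes B_i$ and $H'=\sum A'_j\otimes B'_j$ with all components odd. Let the $B_i$ and the $B'_j$ be linearly independent lists in two separate algebras. Then
$$[H,H']=-\sum_{i,j}(A_iA'_j+A'_jA_i)\otimes B_i\otimes B'_j.$$
By (1), every anticommutator is scalar. A Hermitian orthonormal basis of $\gamma(\mathcal A)$ therefore consists of Clifford generators.

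For small $t$, the $\mathcal A$-components of $\mathbb E_{\mathcal A}(e^{tH})^{-1}e^{tH}$ span a definable subspace of $\mathrm{Cl}(\mathcal A)$ containing $1$. Differentiating at $t=0$ shows that finitely many such subspaces generate $\mathrm{Cl}(\mathcal A)$. Apply Lemma 4.1 to their product. Finally, $\gamma(\mathcal A^\circ)\subseteq\gamma(\mathcal A)\cap\mathcal A^\circ=0$. ∎

**Lemma 4.4 (Wick rule).** *Let $\mathcal G$ be a tensor product of Gaussian algebras.*

1. *If $\gamma(\mathcal A)=0$, and $\rho\in\mathcal A\otimes\mathcal G$ is definable with invertible marginal $\rho_{\mathcal A}$, then $\rho$ is a tensor product.*
2. *Every definable pure element of $\mathcal G$ is Gaussian.*

*Proof.* Let $A_1,\dots,A_m$ be the generators of $\mathcal G$. Adding interactions with separate partners gives $H=\sum_iA_i\otimes B_i\in\mathfrak g(\mathcal G\otimes\mathcal Y)$, with the $B_i$ odd and linearly independent.

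Take $k\ge m$ copies of $\mathcal Y$, and put $\xi_i=\sum_{j=1}^kt_jB_i^{(j)}$. Modulo all $t_j^2$, the $\xi_i$ freely generate an exterior algebra. Each term of a monomial of degree $r$ in them is odd in exactly $r$ copies of $\mathcal Y$.

Let $\tau_{\mathcal G}$ denote the partial trace. The map $g\mapsto\rho_{\mathcal A}^{-1}\tau_{\mathcal G}(\rho g)$ is definable and preserves $1$. For small $t$, it sends $\exp(\sum_iA_i\xi_i)$ to an element $u\in G(\mathcal A\otimes\mathcal Y^{\otimes k})$. Modulo the $t_j^2$,
$$u\equiv\sum_{I\subseteq[m]}\pm\,\rho_{\mathcal A}^{-1}\tau_{\mathcal G}(\rho A_I)\,\xi_I ,$$
where $A_I$ and $\xi_I$ are ordered monomials.

In case (1), $u$ is a tensor product, and its marginal on $\mathcal A$ is congruent to $1$. Hence every $\rho_{\mathcal A}^{-1}\tau_{\mathcal G}(\rho A_I)$ is scalar. The $A_I$ span $\mathcal G$, so $\rho$ is a product.

In case (2), take $\mathcal A=\mathbb C$. By Lemma 4.3(1), $\log u$ is quadratic in the $\xi_i$. After a real orthogonal change of generators, this quadratic form involves only the terms $\xi_{2j-1}\xi_{2j}$. Thus $\rho$ is proportional to $\prod_j(1+\mathrm i\lambda_jA_{2j-1}A_{2j})$. Purity forces $\lambda_j=\pm1$, so $\rho$ is Gaussian. ∎

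### 4.4 Pauli algebras

Call a definable algebra *Pauli* if it has an orthonormal basis of homogeneous unitaries, containing $1$, whose lines form a copyable decomposition. Tensor products and opposites of Pauli algebras are Pauli.

**Lemma 4.5.** *Such a basis $(u_s)$ of $\mathcal Q$ is a Pauli basis. Every definable pure element of $\mathcal Q$ is a stabilizer element. Every nonzero definable projection $p\in\mathcal Q$ satisfies $\gamma(p\mathcal Qp)=0$.*

*Proof.* Apply Lemma 3.1 to the vectors $u_su_t$. They include the basis, so each is proportional to a basis element. The indices therefore form a group.

The supports of definable scalar families are closed under primitive positive definitions, since we can sum squared moduli. Lemma 3.1, applied to their nonnegative rows, gives the hypothesis of (I2). The graph of the group multiplication is one of these supports. So there is a Mal'tsev operation that is a group homomorphism. The elements $m(s,1,1)=s$ and $m(1,1,t)=t$ commute, so the group is abelian.

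Next apply Lemma 3.1 to the vectors $u_spu_t$. Each $u_spu_s^*$ equals $p$ or is orthogonal to it. So either $u_s$ commutes with $p$, or $pu_sp=0$. For pure $p$, this shows that $p$ is the normalized sum of its stabilizers.

Finally, let $g\in G(p\mathcal Qp\otimes\mathcal Y)$ be close to the unit, and let $u_s$ commute with $p$. Then $u_sgu_s^*$ is not orthogonal to $g$ and has the same trace. By Lemma 3.1 it equals $g$. The elements $u_sp$ of this kind span the corner, so $g\in\mathcal Y$. ∎

## 5 Reconstruction of the Normal Form

**Theorem 5.1.** *An unobstructed network with invertible reduced operators on all legs admits decompositions and markings satisfying (N1) and (N2).*

### 5.1 Labels and factors

On each edge choose a copyable decomposition $X_e=\bigoplus_aX_{e,a}$ with as many parts as possible. Then choose factorizations
$$\operatorname{End}X_{e,a}=\bigotimes_i\mathcal A_{e,i,a}$$
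into simple subalgebras, with each $(\mathcal A_{e,i,a})_a$ a definable family. Make the number of families that are not identically $\mathbb C$ as large as possible. These algebras, and their transposes at the other end, are the *factors*. By rule (L), each individual factor and block is definable.

Fix a vertex $v$, and let $R$ be the set of label tuples $x$ with $f_{v,x}\ne0$. Every label of every leg occurs in $R$.

**Lemma 5.2.**

1. *Every nonzero block has invertible reduced operators on its legs.*
2. *Let $(\mathcal A_x)_{x\in R}$ be one family of factors, and let $S_x\subseteq\mathcal A_x$ be a definable family of subspaces containing $1$. Then either every $S_x$ is $\mathbb C$, or every $S_x$ generates $\mathcal A_x$.*

*Proof.* (1) Let $r_x$ be the reduced operator of the block on a fixed leg. By Lemma 3.1, the supports of the $r_x$ are equal or orthogonal. They form a decomposition refining the labels. It is copyable, by taking the support of $\sum_xr_x\otimes r_x$. By maximality it is the chosen decomposition.

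(2) Let $\mathcal B_x$ be the algebra generated by $S_x$. Suppose $x$ and $x'$ have the same label $a$ on the leg. Then $\mathcal B_x$ and $\mathcal B_{x'}$ share a unit, so the projections onto them are not orthogonal. By Lemma 3.1 they are equal. Summing over the other labels gives a definable family $(\mathcal B_a)$.

By Lemma 4.1, the even central projections of the $\mathcal B_a$ form a copyable refinement of the labels. So every $\mathcal B_a$ is simple. Splitting the factor into $\mathcal B_a$ and its commutant would contradict maximality, unless one of the two families is trivial. ∎

### 5.2 A rank-one lemma

Let $\mathcal C_x$ be a tensor product of copies of a factor $\mathcal A_x$ and its opposite. We allow identification through a definable family of isomorphisms.

**Lemma 5.3.** *Let $M_x:W_x\to\mathcal C_x$ be a definable family whose images are $*$-closed and contain $1$. Fix $x$ such that $\mathcal A_x$ is not Gaussian and the image of $M_x$ generates $\mathcal C_x$. Let $K_i$ be the images of a homogeneous orthonormal basis of $W_x$. Then some power of*
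$$\Phi(u)=\sum_i(-1)^{|K_i||u|}K_i^*uK_i$$
*has rank one.*

*Proof.* Let $M^{(k)}$ be $M^{\otimes k}$ followed by multiplication, with $k$ large. Put
$$g=M^{(k)}M^{(k)\dagger}\in\operatorname{End}\mathcal C=\mathcal C\otimes\mathcal C^{\rm op}.$$
At every index of the family, $g$ dominates a positive multiple of $|1\rangle\langle1|$. So its marginal on each copy $\mathcal A$ of the factor is invertible. The $\mathcal A$-components of $\mathbb E_{\mathcal A}(g)^{-1}g$ form a definable family of subspaces containing $1$.

At our index $x$, the element $g$ is positive and invertible. By Lemma 4.3, it is a product of an element of $\mathcal A^\circ$ and an element on the remaining factors. So those components lie in $\mathrm{Cl}(\mathcal A)\ne\mathcal A$. By Lemma 5.2(2), they are scalar.

This holds for every copy, so $g(u)=\alpha u\beta$ for even $\alpha,\beta\in\mathcal C$. Expanding in a homogeneous orthonormal basis $(e_j)$ of $\mathcal C$ and using (2), we get
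$$\Phi^k(u)=\sum_j(-1)^{|e_j||u|}e_j^*\,u\,g(e_j)=(\dim\mathcal C)\,\tau(u\alpha)\,\beta.\qquad∎$$

**Corollary 5.4.** *Suppose the family $\mathcal C$ is a family of corners $p(\mathcal Y\otimes\mathcal Z)p$.*

1. *If $p\mathcal Zp=\mathbb Cp$, then $\mathbb E_{\mathcal Y}|_{\mathcal C}$ is a nonzero multiple of an isometry.*
2. *If $\mathcal A_x$ is not Gaussian and $p\mathcal Zp$ generates $\mathcal C_x$, then $p\mathcal Yp=\mathbb Cp$ at $x$.*

*Proof.* Put $M(z)=pzp$ and $N=\mathbb E_{\mathcal Y}|_{\mathcal C}$, so that $N^\dagger(y)=pyp$. By (2), $\Phi$ is a positive multiple of $N^\dagger N$. In case (1), $\Phi$ is scalar. In case (2), it has rank one by Lemma 5.3. ∎

### 5.3 Paired and shared factors

Fix $x\in R$. Regard $\rho=|f_{v,x}\rangle\langle f_{v,x}|$ as a pure element of the tensor product of all factors at $v$.

**Lemma 5.5.** *Let $\mathcal A$ be a factor that is not Gaussian. Then either $\mathcal A$ is Pauli, or $\rho$ has a pure tensor factor on $\mathcal A\otimes\mathcal B$ for another factor $\mathcal B$ that is definably isomorphic to $\mathcal A^{\rm op}$.*

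*Proof.* Let $\mathcal B_1,\dots,\mathcal B_k$ be the other factors. Write $\mathcal B_S$ for a partial tensor product, and put $\mathcal D=\mathcal B_{[k]}$.

The marginal $\rho_{\mathcal A}$ is invertible by Lemma 5.2(1). Multiply $\rho$ on both sides by $\rho_{\mathcal A}^{-1/2}$ and rescale. Then $\rho=|\psi\rangle\langle\psi|$, and $a\mapsto a\psi$ is an isometry on $\mathcal A$.

By (2), $p=(\dim\mathcal A)\mathbb E_{\mathcal D}(\rho)$ is the projection onto $\mathcal A\psi$. The corner $\mathcal C=p\mathcal Dp$ is the commutant of $\mathcal A$ on this space. So $\mathcal C\cong\mathcal A^{\rm op}$, through the map $a\mapsto(\dim\mathcal A)\mathbb E_{\mathcal D}(a\rho)$. These constructions give definable families over $R$.

Call $S\subseteq[k]$ *blind* if $p\mathcal B_Sp=\mathbb Cp$. Equivalently, the marginal of $\rho$ on $\mathcal A\otimes\mathcal B_S$ is a tensor product.

If $S$ is not blind, then $p\mathcal B_Sp$ generates $\mathcal C$ by Lemma 5.2(2). By Corollary 5.4(2), the complement of $S$ is blind. By Lemma 5.2(2) again, it is blind at every index in $R$. Corollary 5.4(1) then shows that
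$$\Delta=\mathbb E_{\mathcal B_S}|_{\mathcal C}:\mathcal C\to\mathcal B_S$$
is a multiple of an isometry at every index. Since $[k]$ is not blind, we can choose a minimal set $S$ that is not blind.

*Case 1: $S=\{i\}$.* If $\mathcal B_i$ were Gaussian, Lemma 4.4(1) would make the marginal on $\mathcal A^\circ\otimes\mathcal B_i$ a product. Since $\mathcal A^\circ\ne\mathbb C$, this contradicts the injectivity of $\Delta$.

So $\mathcal B_i$ is not Gaussian, and we can exchange the roles of $\mathcal A$ and $\mathcal B_i$. Their dimensions are therefore equal, and $\Delta$ is bijective.

Write $\Delta\Delta^\dagger=\lambda$. Evaluating at $1$ gives $\mathbb E_{\mathcal B_i}(p)=\lambda$. For $b\in\mathcal B_i$,
$$\|pbp\|^2=\lambda\|b\|^2=\|bp\|^2 .$$
Hence $bp=pbp$ for all $b$, so $p$ lies in the commutant $\mathcal B'$ of $\mathcal B_i$ in $\mathcal D$. Thus $\mathcal C=\mathcal B_i\otimes p\mathcal B'p$, and comparing dimensions gives $p\mathcal B'p=\mathbb Cp$. So $\rho\in\mathcal A\otimes\mathcal B_i\otimes\mathbb Cp$, as required.

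*Case 2: $S=S_1\sqcup S_2$, with both parts blind.* Use $\Delta$ to identify $\operatorname{End}\mathcal C$ with a corner of $\operatorname{End}\mathcal B_{S_1}\otimes\operatorname{End}\mathcal B_{S_2}$. Let $\mathcal K$ be the algebra generated by the compression of $\operatorname{End}\mathcal B_{S_2}$.

The operator $|1\rangle\langle1|\in\operatorname{End}\mathcal B_{S_2}$ acts on $\mathcal B_S$ as $\mathbb E_{\mathcal B_{S_1}}$. Since $S_1$ is blind, it compresses to a nonzero multiple of $|1\rangle\langle1|\in\operatorname{End}\mathcal C$. The same holds with $S_1$ and $S_2$ exchanged.

By Corollary 5.4(2), $\mathcal K\ne\operatorname{End}\mathcal C$. A simple subalgebra containing a rank-one projection would be all of $\operatorname{End}\mathcal C$. So $\mathcal K$ has at least two minimal even central projections $P_c$. They form a copyable decomposition of $\mathcal C$, by Lemma 4.1.

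The components of the $P_c$ in one factor of $\mathcal C\otimes\mathcal C^{\rm op}$ are not all scalar. By symmetry, assume it is the first factor. These components generate $\mathcal C$, by Lemma 5.2(2). Apply Lemma 5.3 to the map
$$M:\operatorname{span}\{P_c\}\otimes\mathcal C^{\rm op}\to\mathcal C,\qquad M(P\otimes b)=\mathbb E_{\mathcal C}(Pb).$$
Its associated map is
$$\Phi(u)=\sum_c\tau(P_c)^{-1}\,\mathbb E_{\mathcal C}(P_cuP_c).$$
This is positive semidefinite, so it has rank one. Its kernel consists of the $u$ for which all $P_cuP_c$ vanish, and every such $u$ is traceless. Hence $P_cuP_c=\tau(u)P_c$ for all $u\in\mathcal C$.

Let $w$ be a homogeneous unit vector in the image of $P_c$. Then $\tau(w^*uw)=\tau(u)$ for all $u$, so $w$ is unitary. A vector in that image orthogonal to $w$ is orthogonal to $\mathcal Cw=\mathcal C$. Thus every $P_c$ has rank one. One of them is $|1\rangle\langle1|$, because this projection lies in $\mathcal K$. Therefore $\mathcal C$, and hence $\mathcal A$, is Pauli. ∎

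### 5.4 Completion of the normal form

*Proof of Theorem 5.1.* Call a factor *free* if it is neither Gaussian nor Pauli. By Lemma 5.5, the free factors in each nonzero block split off in pairs.

What remains is a definable pure element of $\mathcal Q\otimes\mathcal G$, where $\mathcal Q$ collects the Pauli factors and $\mathcal G$ the Gaussian ones. Restrict $\mathcal Q$ to the corner given by the support of the marginal. By Lemmas 4.5 and 4.4, the element is a product of a stabilizer element and a Gaussian element.

The three kinds of factor agree at the two ends of an edge. A free factor of the form $\operatorname{End}S$ is a strand. A free factor $M_n\otimes\mathrm{Cl}_1$ is paired with another of the same form. Their pure element is given by a homogeneous vector in $\mathbb C^{n^2}\otimes\mathbb C^{1|1}$, so it splits, and its second part is Gaussian. We move this $\mathrm{Cl}_1$ into $\mathcal G$ and keep $\mathbb C^n$ as the strand.

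This gives markings satisfying (N1). Property (N2) is Lemma 3.1. ∎

**Corollary 5.6.** *If $\mathrm{Cov}(\Omega)$ is not #P-hard, then $\Omega$ is tame.*

*Proof.* Assume $y\neq0$, and take unobstructed networks converging to $y$, by Proposition 3.2. Their reduced operators are eventually invertible, so Theorem 5.1 applies.

The decompositions and markings range over finitely many unitary orbits. Pass to a subsequence on which they converge. Both (N1) and (N2) are closed conditions, so they hold for $y$. ∎

## 6 Evaluation and Synthesis

### 6.1 Networks of normal vectors

**Lemma 6.1.** *Fix finitely many algebraic marked spaces, an arity bound, and a sufficiently large number field $K$. Networks of normal vectors over $K$ can be evaluated in polynomial time. Every normal vector of norm at most $B\ge2$ is within $\delta<1$ of a normal vector over $K$ with $O(\log(B/\delta))$ bits.*

*Proof.* First suppose that $\mathcal G=\operatorname{End}G$ and $\mathcal Q=\operatorname{End}Q$ on every edge. Every vector then factors into homogeneous vectors. Up to a permutation sign, the value is the product of the values of three networks.

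The strand network is a product of traces.

For the Gaussian network, identify each $G$ with an exterior algebra. A Gaussian vector has the form $c\,\ell_1\cdots\ell_r\,e^q$, with linear forms $\ell_i$ and a quadratic form $q$ [Che54]. Each edge contraction is the top-degree pairing with such a vector. The value is therefore the top coefficient of one expression of the same form, which is a bordered Pfaffian [Bra09].

For the stabilizer network, choose a symplectic basis of the index group in which $\Theta$ is diagonal. This is possible because an element of order two lies in a cyclic direct summand. The space $Q$ becomes the space of functions on a finite abelian group, with the Pauli basis acting by translations and characters.

Stabilizer vectors are then quadratic phases on cosets [BV14], and the sign in (1) is also a quadratic phase. The value is a quadratic Gauss sum, which is computable in polynomial time [Zho26, Lemma 2.8].

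In general, $\mathcal G$ and $\mathcal Q$ may both have the form $M_n\otimes\mathrm{Cl}_1$ on an edge. By purity, a nonzero normal vector has an even number of such legs. Pair them at each vertex, so that these edges form closed trails.

Along each trail run an auxiliary wire $\mathbb C^{1|1}$ with generators $c,c'$. At each pair of legs, place the product of a pure element on the two generators $c$ and a pure element on the two generators $c'$. Conjugation by the transfer around a trail preserves the lines of $c$ and $c'$. So the transfer is a nonzero multiple of $1$, $c$, $c'$, or $cc'$.

Multiplying one auxiliary vector by that monomial gives the loop a known nonzero value. Now adjoin $c$ to $\mathcal G$ and $c'$ to $\mathcal Q$. This reduces to the first case.

For the approximation, there are finitely many stabilizer elements and pairings, and the paired vectors are arbitrary homogeneous vectors. Choose a largest coordinate of the Gaussian part. That part is then obtained from the vacuum by a Clifford monomial and $e^q$, where the coefficients of $q$ have modulus at most one. Round these parameters and the overall scalar. ∎

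### 6.2 Summation over labels

Let $y$ satisfy (N1) and (N2). The supports of the scalar families in (N2) are closed under primitive positive definitions. For such a family $\varphi(x,z)$, apply (N2) to the vectors $\sum_z|\varphi(x,z)|^2P_z$. This shows that rows have equal or disjoint supports. So (I2) supplies Mal'tsev operations $m$ on the label sets.

For any family $(T_x)$ in (N2), proportionality of nonzero members is the support of $\langle T_x,T_{x'}\rangle$. It is therefore an $m$-invariant equivalence relation, and each of its classes is $m$-invariant.

Consider a cover with $n$ edges. Let $F_n(x)$ be its value with edge labels $x$, and put $F_{j-1}(x)=\sum_aF_j(x,a)$. Then $F_0$ is the value of the cover.

Apply the preceding paragraph to the vectors $\sum_aF_j(x,a)P_a$. The nonzero rows of $F_j$ fall into at most $|D|$ proportionality classes $C$, each $m$-invariant. Let $a_C$ be the position of an entry of largest modulus in such a row. Then
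$$F_{j-1}(x)=\begin{cases}\kappa_C\,F_j(x,a_C),&x\in C,\\0,&x\text{ lies in no class},\end{cases}\qquad|\kappa_C|\le|D|.\tag{3}$$

*Proof of Theorem 1.2.* The hardness statement is Corollary 5.6.

Suppose $\Omega$ is tame and $y\ne0$. By Hilbert's basis theorem, finitely many identities imply (N2). So the conditions on the decompositions and markings are semialgebraic, and we may choose them algebraic. They and $m$ are fixed, and $F_n$ is computable by Lemma 6.1.

We need one procedure. Suppose we have a frame for a relation, and a polynomial-time test for an $m$-invariant equivalence on it with boundedly many classes. The classes are generated under $m$ by those of the frame tuples. So we can list representatives and compute the induced Mal'tsev operation on the classes.

Append the class as a last coordinate, and add the representatives to the frame. This is a frame for the extended relation. Restricting its last coordinate by (I2) gives a frame for any class, and for any $m$-invariant union of classes.

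We first compute a frame for the support of $F_n$. Let $\psi_t(x)$ be the vector obtained from the labeled vertices by contracting the first $t$ edges, and let $R_t=\{x:\psi_t(x)\neq0\}$. The relation $R_0$ is a conjunction of invariant local constraints, so we can compute its frame.

Let $r_t(x)$ be the reduced operator of $\psi_t(x)$ on the two legs of the next edge. By (N2), these operators form boundedly many proportionality classes. The invariant relation $R_{t+1}$ is a union of these classes.

The numbers $\operatorname{tr}(r_t(x)r_t(x'))$ and $\|\psi_{t+1}(x)\|^2$ are networks of blocks and their adjoints. Adjoints of normal vectors are normal, so Lemma 6.1 computes them. The procedure therefore gives a frame for $R_{t+1}$.

Now work downward from $j=n$. Project the support of $F_j$ onto its first $j-1$ coordinates, and compute frames for the classes $C$. One representative of each class gives $a_C$ and $\kappa_C$. The support of $F_{j-1}$ is the union of the classes with $\kappa_C\neq0$.

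By (3), evaluating $F_{j-1}$ takes one evaluation of $F_j$ and boundedly many membership tests. All numbers used are network values or ratios of them, so they have polynomial size. ∎

### 6.3 Certifying a degeneration

For Theorem 1.1, the input is its own base, so its normal form must be guessed. The gauge transformations involved may be too large to write down. The next lemma avoids this difficulty.

We extend the balanced form by zero to the original edge spaces. Let $\Lambda$ denote bounds of the form $2^{\mathrm{poly}(n)}$ that do not depend on $\delta$. On networks with $n$ edges and polynomially bounded norm, $Z$ is $\Lambda$-Lipschitz.

**Lemma 6.2.** *Let $a$ be an instance over $\mathcal F$ with $n$ edges, let $b$ be a balanced form, and let $\tilde b$ be a network over $K$ within $\delta$ of $b$. Then $|Z(a)-Z(\tilde b)|\le\Lambda\delta$ has a certificate of size $\mathrm{poly}(n,\log(1/\delta))$ that can be checked in polynomial time.*

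*Proof.* Choose a gauge transformation $g$ with $\|ga-b\|\le\delta$. Write $g=u'tu$, with $u,u'$ unitary and $t$ positive diagonal. Put $a'=ua$ and $b'=ta'$.

Each entry satisfies $b'_w=e^{\ell_w(s)}a'_w$, where $s=\log t$ and $\ell_w$ is a linear form with bounded integer coefficients. Let $c_w$ be the one of $a'_w,b'_w$ with larger modulus. Then
$$a'_w=c_w\,e^{-\max(\ell_w(s),0)},\qquad b'_w=c_w\,e^{\min(\ell_w(s),0)}.\tag{4}$$

Let $\varepsilon=\delta/\Lambda$ and $T=\log(1/\varepsilon)$. To preserve (4) up to total error $O(\delta)$, it is enough to keep $\ell_w(s)$ within $\varepsilon$ of its value when $|\ell_w(s)|\le T$, and beyond $\pm(T-1)$ on the same side otherwise. After rounding, these conditions form a feasible linear program with polynomial-size data. So there is a rational solution $s$ of polynomial size.

The certificate consists of this $s$ and rational approximations to $u$, $u'$, and the $c_w$. The verifier checks that the matrices are close to unitary, and that the right sides of (4) are within $O(\delta)$ of $ua$ and $u'^{-1}\tilde b$. The two networks given by those right sides are exactly gauge equivalent. So every accepted certificate proves the inequality. ∎

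### 6.4 Completing the dichotomy

*Proof of Theorem 1.1.* If a connected instance is not tame, its covers are #P-hard by Theorem 1.2. These covers are instances over $\mathcal F$.

Suppose every connected instance is tame. Values multiply over components, so let $\Omega$ be connected with $n$ edges. Its possible values lie in a fixed number field, with a known common denominator and coordinates of polynomial bit length. Distinct numbers of this kind differ by at least $2^{-\mathrm{poly}(n)}$. We take $\delta=2^{-\mathrm{poly}(n)}$ small enough that all errors below are less than half this gap.

An existential guess supplies the following data.

1. Decompositions and markings of the edges, chosen from a fixed list of standard forms, and a network $\tilde y$ over $K$ with normal blocks.
2. A certificate from Lemma 6.2 that $|Z(\Omega)-Z(\tilde y)|\le\Lambda\delta$.
3. Polynomial-size circuits for the classes in (3), the labels $a_C$, and rational constants $\tilde\kappa_C$.
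4. A candidate value $z$ of the allowed size and denominator.

Let $\tilde F_n(x)$ be the exact value of $\tilde y$ with labels $x$, computed by Lemma 6.1. Define $\tilde F_{n-1},\dots,\tilde F_0$ by (3), using the guessed data. Each is computable in polynomial time.

A universal check verifies, for all $j$ and $x$, that
$$\Bigl|\tilde F_{j-1}(x)-\sum_a\tilde F_j(x,a)\Bigr|\le\Lambda\delta,\qquad|z-\tilde F_0|\le\Lambda\delta .$$
If the guess is accepted, then $|z-Z(\Omega)|\le(n|D|^n+2)\Lambda\delta$, so $z=Z(\Omega)$.

An accepted guess exists. Use a unitary gauge to bring the balanced form $y$ and its markings to standard form. Split the unused part of each edge space into lines, whose blocks are zero. Approximate all blocks by Lemma 6.1.

The true classes of $y$ are $m$-invariant, so $m$ and their frames give polynomial-size membership circuits. Round the true constants $\kappa_C$ to precision $\delta$. Since $|\kappa_C|\le|D|$, every $\tilde F_j$ is within $2^{\mathrm{poly}(n)}\delta$ of $F_j$, and the checks pass for a suitable $\Lambda$.

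Thus the relation $z=Z(\Omega)$ is in $\Sigma_2^p$. The value is unique, so each bit of its encoding is decidable in $\Sigma_2^p\cap\Pi_2^p$. ∎

## 7 Conclusion

Outside the #P-hard cases, the only new ingredient that odd states contribute to the normal form is the Pfaffian. It is forced by the Clifford relations among interacting odd operators, and it decouples from the stabilizer and strand parts once the labels are fixed.

Three questions remain open.

1. Can the oracle in Theorem 1.1 be removed? For ordinary Holant, [Zho26] finds the normal form efficiently by working in finite fields.
2. Is it decidable whether every instance over $\mathcal F$ is tame?
3. Does the dichotomy hold when edges cannot be reversed freely? Our proofs use the parity operator, which need not be available for the mixed partition functions of [RS21, Whi26].
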